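\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathsf{OPT}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{Optimal Scheduling for Multiuser MIMO with D2D Cooperation: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the main theorem of Karakus and Diggavi on multiuser MIMO with device-to-device (D2D) cooperation. It asserts that a gradient scheduler which blocks overloaded D2D links attains the optimal network utility almost surely. We show that the theorem is false as stated: with two users, that scheduler can obtain an arbitrarily small fraction of the optimum. We then replace blocking by a price proportional to the overload, and prove both conclusions of the theorem for the resulting scheduler, under the same hypotheses and against the same optimum. The proof sums a one-step inequality for a single potential function, and its only probabilistic tool is the strong law for martingales. It also shows that the original scheduler is optimal whenever it blocks in a vanishing fraction of frames. Finally, we give a short proof of the accompanying physical-layer theorem, with a gap to capacity of one bit instead of two.
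\end{abstract}

\section{Introduction}\label{sec:intro}
A cellular user with a poor downlink channel can be helped by a neighbor that forwards its own reception over an unlicensed band. Karakus and Diggavi \cite{KD} built a multiuser MIMO architecture on this idea. Since nearby D2D links interfere, each group of conflicting links has a limited budget of airtime, and the base station must decide in which frames to spend it.

The main theorem of that work \cite[Theorem 4]{KD} concerns a policy $\pi^*$ that follows the gradient of the utility and blocks a group of links whenever the group is over budget. The theorem makes two almost sure claims: the budgets are met in the limit, and the utility converges to the constrained optimum. The argument passes through a reformulation in state-action frequencies, a sequence of exponential barrier problems, a stochastic approximation theorem, and an exchange of limits.

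The exchange of limits is invalid, and the second claim fails. The original statement therefore has no proof, simple or otherwise. What we prove is the same statement with one component of the policy replaced. Our contributions are as follows.
\begin{itemize}
\item We give a two-user counterexample to the optimality of $\pi^*$, and show what remains true of this policy (Section~\ref{sec:blocking}).
\item We replace blocking by the price $t^{1/3}\times(\text{overload})^+$ and prove both claims with no additional hypothesis (Sections~\ref{sec:optimal} and~\ref{sec:proof}). Feasibility and optimality come out of the same inequality. No barrier problems, stochastic approximation, fluid limits or duality are needed.
\item We evaluate the rate of the underlying relaying scheme in closed form. The formula is used in the counterexample, and it gives the approximate capacity result \cite[Theorem 1]{KD} in a few lines (Section~\ref{sec:phy}).
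\end{itemize}

{\noindent\bf Related work:}
We draw on three lines of work: {\sf (i)} gradient scheduling; {\sf (ii)} optimization under time-average constraints; {\sf (iii)} capacity approximations for relay channels.

Gradient scheduling was analyzed by fluid-limit and stochastic approximation methods in \cite{AS,KW,Sto1,TG}, and the argument of \cite{KD} is modeled on \cite{TG}. Neely \cite{NeelyFW} treated the unconstrained scheduler as a Frank--Wolfe method and bounded its expected utility by telescoping $t$ times the utility of the running average; see also \cite{AD}. We use the same telescoping.

The use of prices to enforce average constraints is standard. It appears in token counters \cite{AQS}, in the greedy primal-dual algorithm \cite{Sto2}, and in the drift-plus-penalty method \cite{NeelyBook}, including its version with a time-varying weight. We take the bound on the increment of a squared backlog from this literature, and the use of the martingale strong law from \cite{NeelyAS}. Yurtsever \emph{et al.} \cite{YFLC} combine Frank--Wolfe steps with a quadratic penalty of growing weight for deterministic problems, and our price is the gradient of such a penalty. The closest analysis is that of Wei and Neely \cite{WN}, whose comparison with a stationary policy is our inequality \eqref{eq:compare}. Their scheduler maintains virtual queues and an exponentially weighted average, is tuned to a fixed horizon, and has guarantees in expectation. We evaluate both the gradient and the price at the actual running average. This removes the auxiliary processes and the steps that relate them to the true averages, and gives exact almost sure convergence along a single run. The individual ingredients are thus known; our contribution is the counterexample and their combination into a short proof of the corrected theorem.

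For compress-and-forward relaying, a one-bit gap is known for the scalar Gaussian channel \cite{CCL}. It also follows, for a single-antenna relay with a digital link and optimized quantization, from Ayoughi and Yu \cite[Theorem 7]{AY}. We claim no novelty for this constant.

{\noindent\bf Paper outline:}
Section~\ref{sec:model} sets up the problem and Section~\ref{sec:phy} treats the physical layer. Section~\ref{sec:scheduling} contains the scheduling results and the complete proof of the corrected theorem. The remaining proofs are in the appendices, and the main proof does not depend on them.

\section{Model and Problem Formulation}\label{sec:model}

\subsection{Schedules and Network State}
We use the model of \cite{KD}. A base station with $M$ antennas and unit power serves $n$ single-antenna users. In frame $t$ it selects a schedule set $s$ of triples $(i,j,d)$, each denoting stream $d\in\{1,2\}$ for destination $i$ with relay $j$; the case $j=i$ means that no relay is used. For $i\ne j$, let $A_{ij}(s)\in\{0,1\}$ indicate that $s$ uses the D2D link $(i,j)$, and let $A_j(s)=\max_{i\neq j}A_{ij}(s)$ indicate that user $j$ relays.

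The network state $(K(t),Z(t))$ takes finitely many values and is i.i.d.\ over frames, as in the argument of \cite[Appendix B]{KD}. The base station sees $K(t)$ before it decides, but not the D2D fading $Z(t)$. Under schedule $s$ in state $(k,z)$, user $i$ receives rate $R^{(i)}_{skz}\ge0$. We collect the outcome of a frame in the vector
\[
X(s,k,z)=\Big(\big(R^{(i)}_{skz}\big)_i,\ \big(A_j(s)\big)_j,\ \big(A_{ij}(s)\big)_{i\ne j}\Big).
\]
Let $X(t)$ be the outcome of frame $t$, and define
\[
x(t)=\big(\mathbf r(t),\beta(t)\big)=\frac1t\sum_{\tau=1}^t X(\tau),\qquad x(0)=0 .
\]
Thus $\mathbf r(t)$ holds the throughputs, and $\beta(t)$ holds the relaying fractions $\beta_j(t)$ of the users and $\beta_{ij}(t)$ of the links. All these vectors lie in a fixed compact box.

Let $\F_t$ be the history up to the end of frame $t$, which is independent of later states. A \emph{policy} chooses the schedule of frame $t+1$ from $\F_t$ and $K(t+1)$. The policies of \cite{KD} use only $t$, $x(t)$ and $K(t+1)$; the proof of Lemma~\ref{lem:region} shows that the two classes have the same optimum.

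\subsection{Relay Constraints}
Link $(i,j)$ is available with probability $p_{ij}>0$. Let $\mathcal Q$ be the family of maximal cliques of the chordal supergraph of the D2D conflict graph used in \cite{KD}. The \emph{overload} of $Q\in\mathcal Q$ at a point $x=(\mathbf r,\beta)$ is the affine function
\[
e_Q(x)=\sum_{(i,j)\in Q}\frac{\beta_{ij}}{p_{ij}}-1 ,
\]
and $\bar\Lambda$ is the set of $\beta\ge0$ with no positive overload.\footnote{The closed stability region of a conflict graph consists of the $\beta$ for which $(\beta_{ij}/p_{ij})$ is a convex combination of indicator vectors of independent sets \cite{TE}. For a perfect graph, and so for a chordal one, this convex hull is described by nonnegativity and the clique inequalities \cite{Chvatal}. This is why $\bar\Lambda$ is an inner bound on the stability region. Our proofs use only the inequalities, and apply to any family $\mathcal Q$ of sets of links.}

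\subsection{Utility Maximization}
The utility is $U(x)=\sum_i U_i(r_i,\beta_i)$. Each $U_i:[0,\infty)\times[0,1]\to\mathbb R$ is concave, twice continuously differentiable, non-decreasing in $r_i$ and non-increasing in $\beta_i$. A pair $(\mathbf r,\beta)$ is \emph{achievable} if some policy has $\liminf_t\mathbf r(t)=\mathbf r$ and $\limsup_t\beta(t)=\beta$, entrywise and almost surely. Let $\OPT$ be the supremum of $U$ over achievable pairs with $\beta\in\bar\Lambda$. The two conclusions of \cite[Theorem 4]{KD} are that, almost surely,
\begin{align}
&\lim_{t\to\infty}\ \inf_{\beta\in\bar\Lambda}\|\beta(t)-\beta\|_1=0, \label{eq:feas}\\
&\lim_{t\to\infty}U(x(t))=\OPT. \label{eq:opt}
\end{align}
Throughout, $u^+=\max(u,0)$, logarithms are to base 2, and the constants in $O(\cdot)$ are deterministic.

\section{Downlink Physical Layer: Achievable Rates}\label{sec:phy}
Consider destination 1 and relay 2, which receive $y_i=\mathbf h_i^*\mathbf u+z_i$ with independent $\mathcal{CN}(0,1)$ noises. The relay reaches the destination over an orthogonal link with gain $g$ and capacity $\log\gamma$, where $\gamma=1+|g|^2$. Let $\bar C$ be the capacity of this relay channel. For $\mathbf H=[\mathbf h_1\ \mathbf h_2]^*$ and an input covariance $\mathbf P$, put
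\[
\Sigma=\mathbf I+\mathbf H\mathbf P\mathbf H^*,\qquad a=\Sigma_{11},\qquad v=\frac{\det\Sigma}{a}.
\]
For Gaussian input, $v\geq1$ is the conditional variance of $y_2$ given $y_1$. In the scheme of \cite{KD}, the relay quantizes $y_2$ with noise variance $D=v/|g|^2$ (and is silent if $g=0$). The resulting rate is
\[
R(\mathbf P)=\log\det\big(\mathbf I+\diag(1,1+D)^{-1}\mathbf H\mathbf P\mathbf H^*\big),\qquad R_{\rm MIMO}=\max_{\tr\mathbf P\le1}R(\mathbf P).
\]

\begin{thm}\label{th:gap}
For all channel parameters,
\begin{equation}\label{eq:rate}
R(\mathbf P)=\log\frac{a\,v\,\gamma}{v+\gamma-1},
\end{equation}
and $\bar C\ge R_{\rm MIMO}\ge\bar C-1$.
\end{thm}
See Appendix~\ref{ap:gap} for the proof.

\section{Downlink Scheduling with Cooperation}\label{sec:scheduling}

\subsection{Flow Control by Blocking}\label{sec:blocking}
The gradient score of a schedule set $s$ for frame $t+1$ is
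\[
f_t(s)=\nabla U(x(t))\cdot\E\big[X\big(s,K(t+1),Z(t+1)\big)\,\big|\,K(t+1)\big].
\]
The policy $\pi^*$ of \cite{KD} maximizes $f_t(s)$ over the sets $s$ that use no link of any clique with $e_Q(x(t))>0$.\footnote{The score is displayed in \cite{KD} as a sum over streams. We count each destination and each relay once, as in the gradient computed in \cite[Appendix B]{KD}. The counterexample applies to both readings. The blocking test uses the averages available before the frame, as in the proof of \cite[Lemma 1]{KD}.}

\begin{thm}\label{th:counter}
For every $\delta>0$ there is a two-user network, satisfying all the assumptions of Section~\ref{sec:model}, in which $\OPT>0$ and $\pi^*$ has $\limsup_t U(x(t))\le\delta\,\OPT$ almost surely.
\end{thm}

The proof is in Appendix~\ref{ap:counter}. The reason for the failure is that blocking limits how often a link is used, without regard to the channel. In the example, $\pi^*$ spends the budget as soon as it becomes available, whereas an optimal policy saves it for frames in which the relay has a strong channel.

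\begin{remark}
Appendix B of \cite{KD} compares $\pi^*$ with policies that use an exponential barrier of finite slope. Its Proposition 4 needs the slope to be large for a given time, and its Proposition 5 needs the time to be large for a given slope. The final step there uses both at once. Theorem~\ref{th:counter} shows that this step cannot be justified.
\end{remark}

The following part of the original theorem is correct, as we show in Appendix~\ref{ap:blocking}.

\begin{prop}\label{prop:blocking}
Under $\pi^*$, $e_Q(x(t))^+=O(1/t)$ for every $Q$, so \eqref{eq:feas} holds. Let $b$ be the limit superior of the fraction of frames in which some clique is blocked. There is a constant $L$ such that, almost surely,
\[
\OPT-Lb\le\liminf_{t\to\infty}U(x(t))\le\limsup_{t\to\infty}U(x(t))\le\OPT .
\]
In particular, \eqref{eq:opt} holds almost surely on the event $b=0$.
\end{prop}

\subsection{Optimal Scheduling}\label{sec:optimal}
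Give each clique the price
\[
\lambda_Q(t)=t^{1/3}\,e_Q(x(t))^+ .
\]
Let $\pi^\circ$ be the policy that, in frame $t+1$, chooses any schedule set maximizing
\begin{equation}\label{eq:policy}
f_t(s)-\sum_{Q\in\mathcal Q}\lambda_Q(t)\sum_{(i,j)\in Q}\frac{A_{ij}(s)}{p_{ij}} .
\end{equation}
This policy uses exactly the same information as $\pi^*$. Indeed, $\pi^*$ is obtained from it by making every positive price infinite.

\begin{thm}\label{th:main}
Under $\pi^\circ$, both \eqref{eq:feas} and \eqref{eq:opt} hold almost surely.
\end{thm}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof}
We use the strong law for martingales \cite[Theorem 2.18]{HH}: if $\Delta_t$ are martingale differences with $\sum_t\E[\Delta_t^2]/t^2<\infty$, then $\frac1t\sum_{\tau\le t}\Delta_\tau\to0$ almost surely. The condition holds whenever $\Delta_t=O(t^{1/3})$.

A \emph{rule} is a map $\sigma$ from values of $K$ to schedule sets. Let $m_\sigma=\E[X(\sigma(K),K,Z)]$, and let $\mathcal C$ be the convex hull of these finitely many vectors. Given $\F_t$, any policy acts in frame $t+1$ as some rule $\sigma_t$, so
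\begin{equation}\label{eq:mean}
\E[X(t+1)\mid\F_t]=m_{\sigma_t}.
\end{equation}
Call $x$ \emph{feasible} if $x\in\mathcal C$ and $e_Q(x)\le0$ for all $Q$. The feasible set is compact, and it is nonempty because a rule may use no relays.

\begin{lem}\label{lem:region}
Under any policy, almost surely every limit point of $x(t)$ lies in $\mathcal C$. Moreover, $\OPT$ is the maximum of $U$ over the feasible set.
\end{lem}
\begin{proof}
By \eqref{eq:mean} and the strong law, $x(t)-\frac1t\sum_{\tau=0}^{t-1}m_{\sigma_\tau}\to0$ almost surely. The subtracted average lies in $\mathcal C$, which proves the first claim. Any point $\sum_\sigma\theta_\sigma m_\sigma$ of $\mathcal C$ is achievable: follow a fixed sequence of rules in which $\sigma$ has limiting frequency $\theta_\sigma$. Conversely, let $(\mathbf r,\beta)$ be achievable with $\beta\in\bar\Lambda$. On almost every path of the corresponding policy, a limit point $(\mathbf r',\beta')$ lies in $\mathcal C$ and has $\mathbf r'\ge\mathbf r$ and $\beta'\le\beta$. It is therefore feasible, and $U(\mathbf r',\beta')\ge U(\mathbf r,\beta)$.
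\end{proof}

Now run $\pi^\circ$, and fix a feasible $x^*$ with $U(x^*)=\OPT$. For $t\ge1$, define the affine function
\[
\ell_t(w)=U(x(t))+\nabla U(x(t))\cdot\big(w-x(t)\big)-\sum_Q\lambda_Q(t)\,e_Q(w),
\]
which is determined by $\F_t$. Up to a term that does not depend on $s$, the score \eqref{eq:policy} is the expected value of $\ell_t$ at the outcome of $s$, given $\F_t$ and $K(t+1)$. Hence $\sigma_t$ maximizes $\ell_t(m_\sigma)$ over all rules, and
\begin{equation}\label{eq:compare}
\E\big[\ell_t(X(t+1))\mid\F_t\big]=\max_{w\in\mathcal C}\ell_t(w)\ge\ell_t(x^*)\ge U(x^*)=\OPT .
\end{equation}
The last inequality holds because $U$ is concave and $\lambda_Q(t)e_Q(x^*)\le0$.

Next, let $W_Q(t)=t\,e_Q(x(t))=\sum_{\tau\le t}e_Q(X(\tau))$, so that $\lambda_Q(t)=t^{-2/3}W_Q(t)^+$. Define the potential
\[
V(t)=t\,U(x(t))-\frac12\sum_Q t^{-2/3}\big(W_Q(t)^+\big)^2 .
\]
Since $x(t+1)-x(t)=(X(t+1)-x(t))/(t+1)$, Taylor's formula gives
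\begin{equation}\label{eq:taylor}
(t+1)U(x(t+1))-t\,U(x(t))=U(x(t))+\nabla U(x(t))\cdot\big(X(t+1)-x(t)\big)+O(1/t).
\end{equation}
Since $(t+1)^{-2/3}\le t^{-2/3}$ and $((u+w)^+)^2\le(u^++w)^2$ for all real $u,w$, we also have
\[
\tfrac12(t+1)^{-2/3}\big(W_Q(t+1)^+\big)^2-\tfrac12t^{-2/3}\big(W_Q(t)^+\big)^2\le\lambda_Q(t)\,e_Q(X(t+1))+O(t^{-2/3}).
\]
Summing this over $Q$ and subtracting from \eqref{eq:taylor} yields
\begin{equation}\label{eq:drift}
V(t+1)-V(t)\ge\ell_t(X(t+1))-O(t^{-2/3}).
\end{equation}

By \eqref{eq:compare}, $\ell_t(X(t+1))\ge\OPT+\Delta_{t+1}$, where $\Delta_{t+1}$ is $\ell_t(X(t+1))$ minus its conditional mean given $\F_t$. These martingale differences are $O(t^{1/3})$, because the prices are. Summing \eqref{eq:drift} and applying the strong law, we obtain almost surely
\begin{equation}\label{eq:key}
\frac{V(t)}{t}=U(x(t))-\frac{t^{1/3}}{2}\sum_Q\big(e_Q(x(t))^+\big)^2\ \ge\ \OPT-o(1).
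\end{equation}

Since $U(x(t))$ is bounded, \eqref{eq:key} forces $e_Q(x(t))^+\to0$ for every $Q$. It also gives $\liminf_tU(x(t))\ge\OPT$. By Lemma~\ref{lem:region}, every limit point of the bounded sequence $x(t)$ is then feasible and has utility exactly $\OPT$. This proves \eqref{eq:feas} and \eqref{eq:opt}. \hfill$\blacksquare$

\section{Conclusion}
The scheduler of \cite{KD} meets the relay constraints, but it need not maximize the utility. Pricing overloaded cliques instead of blocking them restores the full conclusion under the original hypotheses, by a one-step estimate on a single potential. The cost is slower convergence to the constraint set: \eqref{eq:key} bounds the overload by a multiple of $t^{-1/6}$, compared with $1/t$ under blocking. As in the original theorem, the hypotheses exclude utilities that are singular on the boundary, such as $\log r_i$, and include shifted versions such as $\log(\epsilon+r_i)$.

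\appendices

\section{Proof of Theorem~\ref{th:gap}}\label{ap:gap}
We use two bounds of Cover and El Gamal \cite[Theorems 4 and 6]{CEG}, in their form for an orthogonal relay link \cite[Section II-B]{AY}. First, $\bar C$ is at most the supremum of $\min\{I(\mathbf u;y_1,y_2),\,I(\mathbf u;y_1)+\log\gamma\}$ over admissible inputs. Second, $I(\mathbf u;y_1,\hat y_2)$ is achievable for every test channel $p(\hat y_2|y_2)$ with $I(y_2;\hat y_2|y_1)\le\log\gamma$.

Take $\mathbf u\sim\mathcal{CN}(0,\mathbf P)$ and $\hat y_2=y_2+q$ with independent $q\sim\mathcal{CN}(0,D)$. Then $I(y_2;\hat y_2|y_1)=\log(1+v/D)=\log\gamma$, so $R(\mathbf P)=I(\mathbf u;y_1,\hat y_2)$ is achievable. Moreover,
\[
2^{R(\mathbf P)}=\frac{\det(\Sigma+\diag(0,D))}{1+D}=\frac{a(v+D)}{1+D}=\frac{a\,v\,\gamma}{v+\gamma-1}\ge\frac a2\min(v,\gamma).
\]
For $g=0$ the rate is $\log a$, and the last two expressions remain valid. Gaussian inputs maximize both terms of the first bound for a given covariance. Therefore
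\[
\bar C\le\max_{\tr\mathbf P\le1}\log\big(a\min(v,\gamma)\big)\le R_{\rm MIMO}+1. \tag*{$\blacksquare$}
\]

\section{Proof of Theorem~\ref{th:counter}}\label{ap:counter}
Take $n=2$, $M=1$, $U_1=r_1$, $U_2=0$, and $p_{12}=p_{21}=p\in(0,1)$. The two D2D links conflict, so there is one maximal clique $Q$, with $e_Q=(\beta_{12}+\beta_{21})/p-1$. Let $h_1=0$ in every frame. Let $|h_2|^2=1$ with probability $p$ (a \emph{strong} frame), and $|h_2|^2=p$ otherwise. The D2D gain $g$ is independent of $h_2$ and has any fixed finitely supported law with $\mathbb P(g\ne0)>0$. We need three facts about the rate of user 1.
\begin{enumerate}
\item It is zero unless link $(1,2)$ is used, since $y_1$ is pure noise.
\item Under any schedule it is at most $\log(1+|h_2|^2)$, the capacity with both receivers pooled.
\item Under the schedule $\{(1,2,1)\}$ it equals
\[
\log\Big(1+\frac{|h_2|^2|g|^2}{1+|h_2|^2+|g|^2}\Big),
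\]
by \eqref{eq:rate} with $a=1$ and $v=1+|h_2|^2$. Its mean over $g$ is positive in both kinds of frame. Its mean $c>0$ in a strong frame does not depend on $p$.
\end{enumerate}

Consider the rule that uses $\{(1,2,1)\}$ in strong frames and $\{(2,2,1)\}$ otherwise. It achieves $\beta_{12}=p$, $\beta_{21}=0$ and $r_1=pc$. Hence $\OPT\ge pc$.

Now run $\pi^*$. The score of a schedule is positive if it gives user 1 a positive expected rate, and is zero otherwise. By facts 1 and 3, link $(1,2)$ is used in frame $t+1$ exactly when $e_Q(x(t))\le0$, however ties are broken. The indicator $I_t$ of this event is determined by $\F_t$, and so is independent of the channel in frame $t+1$. By facts 1 and 2, the rate $R_1(t+1)$ of user 1 satisfies
\[
\E[R_1(t+1)\mid\F_t]\le I_t\,\E\log(1+|h_2|^2)\le I_t\big(p+\log(1+p)\big)\le3p\,I_t .
\]
The average of $I_0,\dots,I_{t-1}$ is $\beta_{12}(t)$, which is at most $p+O(1/t)$ by Proposition~\ref{prop:blocking}. The strong law now gives, almost surely,
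\[
\limsup_{t\to\infty}U(x(t))=\limsup_{t\to\infty}r_1(t)\le3p^2\le\frac{3p}{c}\,\OPT .
\]
Any $p\le\delta c/3$ completes the proof. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:blocking}}\label{ap:blocking}
Let $W_Q(t)=t\,e_Q(x(t))$, so that $W_Q(0)=0$. If $W_Q(t)>0$, then $Q$ is blocked and $W_Q(t+1)=W_Q(t)-1$. Otherwise $W_Q(t+1)\le\sum_{(i,j)\in Q}1/p_{ij}$. By induction this bound holds for all $t$, which proves the first claim. By Lemma~\ref{lem:region}, almost surely all limit points of $x(t)$ are feasible, so $\limsup_tU(x(t))\le\OPT$.

For the lower bound, define $\ell_t$ as in Section~\ref{sec:proof} with all prices equal to zero. It is then bounded on the box, uniformly in $t$. If no clique is blocked in frame $t+1$, an event determined by $\F_t$, then $\pi^*$ maximizes $f_t$ over all schedule sets and \eqref{eq:compare} holds. In the other frames, $\E[\ell_t(X(t+1))\mid\F_t]\ge\OPT-L$ for a constant $L$. Summing \eqref{eq:taylor} and applying the strong law gives $\liminf_tU(x(t))\ge\OPT-Lb$. \hfill$\blacksquare$

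\begin{thebibliography}{99}

\bibitem{KD}
C.~Karakus and S.~Diggavi, ``Enhancing multiuser MIMO through opportunistic D2D cooperation,'' arXiv:1604.06151, 2016.

\bibitem{AS}
R.~Agrawal and V.~Subramanian, ``Optimality of certain channel aware scheduling policies,'' in \emph{Proc. Allerton Conf. on Communication, Control, and Computing}, 2002.

\bibitem{KW}
H.~J. Kushner and P.~A. Whiting, ``Convergence of proportional-fair sharing algorithms under general conditions,'' \emph{IEEE Trans. Wireless Commun.}, vol.~3, no.~4, 2004.

\bibitem{Sto1}
A.~L. Stolyar, ``On the asymptotic optimality of the gradient scheduling algorithm for multiuser throughput allocation,'' \emph{Operations Research}, vol.~53, no.~1, pp.~12--25, 2005.

\bibitem{TG}
V.~Tsibonis and L.~Georgiadis, ``Optimal downlink scheduling policies for slotted wireless time-varying channels,'' \emph{IEEE Trans. Wireless Commun.}, vol.~4, no.~4, pp.~1808--1817, 2005.

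\bibitem{NeelyFW}
M.~J. Neely, ``Optimal convergence and adaptation for utility optimal opportunistic scheduling,'' arXiv:1710.01342, 2017.

\bibitem{AD}
S.~Agrawal and N.~R. Devanur, ``Bandits with concave rewards and convex knapsacks,'' arXiv:1402.5758, 2014.

\bibitem{AQS}
M.~Andrews, L.~Qian, and A.~L. Stolyar, ``Optimal utility based multi-user throughput allocation subject to throughput constraints,'' in \emph{Proc. IEEE INFOCOM}, 2005.

\bibitem{Sto2}
A.~L. Stolyar, ``Maximizing queueing network utility subject to stability: Greedy primal-dual algorithm,'' \emph{Queueing Systems}, vol.~50, no.~4, 2005.

\bibitem{NeelyBook}
M.~J. Neely, \emph{Stochastic Network Optimization with Application to Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem{NeelyAS}
M.~J. Neely, ``Queue stability and probability 1 convergence via Lyapunov optimization,'' arXiv:1008.3519, 2010.

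\bibitem{YFLC}
A.~Yurtsever, O.~Fercoq, F.~Locatello, and V.~Cevher, ``A conditional gradient framework for composite convex minimization with applications to semidefinite programming,'' in \emph{Proc. ICML}, 2018, arXiv:1804.08544.

\bibitem{WN}
X.~Wei and M.~J. Neely, ``Primal-dual Frank-Wolfe for constrained stochastic programs with convex and non-convex objectives,'' arXiv:1806.00709, 2018.

\bibitem{CCL}
W.~Chang, S.-Y. Chung, and Y.~H. Lee, ``Gaussian relay channel capacity to within a fixed number of bits,'' arXiv:1011.5065, 2010.

\bibitem{AY}
S.~A. Ayoughi and W.~Yu, ``Interference mitigation via relaying,'' arXiv:1707.02222, 2017.

\bibitem{TE}
L.~Tassiulas and A.~Ephremides, ``Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks,'' \emph{IEEE Trans. Autom. Control}, vol.~37, no.~12, pp.~1936--1948, 1992.

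\bibitem{Chvatal}
V.~Chv\'atal, ``On certain polytopes associated with graphs,'' \emph{J. Combin. Theory Ser. B}, vol.~18, no.~2, pp.~138--154, 1975.

\bibitem{HH}
P.~Hall and C.~C. Heyde, \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{CEG}
T.~M. Cover and A.~El Gamal, ``Capacity theorems for the relay channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~25, no.~5, pp.~572--584, 1979.

\end{thebibliography}

\end{document}
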